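\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\essosc}{ess\,osc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Continuity under null Lagrangian bounds]{A short proof of continuity under null Lagrangian bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

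\begin{abstract}
Kangasniemi and Onninen showed that a function $\phi \in W^{1,n}_{\loc}$ with
\[
  \abs{\nabla\phi}^n \le K \bigl( \ip{\nabla\phi}{\xi} + A \bigr)
\]
is continuous when $\xi \in L^{n/(n-1)}_{\loc}$ is divergence free and the non-negative coefficients satisfy $K \in L^p_{\loc}$, $A \in L^q_{\loc}$, $1/p + 1/q < 1$. We give a short proof of this theorem, for all dimensions and exponents and with its logarithmic modulus of continuity. The inequality is preserved when the gradient is multiplied by a function with values in $[0,1]$, so solutions can be both truncated and localized without error terms. Stampacchia's level set argument then replaces the superlevel Sobolev inequality and the singular weights of the original proof, and a radial cutoff replaces its analysis of boundary values.
\end{abstract}

\maketitle

\section{Introduction}

Fix an open set $\Omega \subset \R^n$, $n \ge 2$, measurable functions $K, A \colon \Omega \to [0,\infty)$, and a vector field $\xi \in L^{n/(n-1)}_\loc(\Omega,\R^n)$ whose distributional divergence vanishes. By a \emph{solution} we mean a function $\phi \in W^{1,n}_\loc(\Omega)$ with
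\begin{equation}\label{eq:main}
  \abs{\nabla \phi}^n \le K \bigl( \ip{\nabla \phi}{\xi} + A \bigr)
  \qquad \text{a.e.\ in } \Omega.
\end{equation}
Throughout, $p, q \in [1,\infty]$ are exponents for which
\[
  \alpha := 1 - \frac1p - \frac1q > 0.
\]
Our purpose is to give a short proof of the following theorem of Kangasniemi and Onninen \cite[Theorem 1.1]{KO}.

\begin{thm}\label{thm:main}
If $K \in L^p_\loc(\Omega)$ and $A \in L^q_\loc(\Omega)$, then every solution $\phi$ has a continuous representative. At each $x_0 \in \Omega$, this representative satisfies
\[
  \omega_\phi(r;x_0) := \sup_{\abs{x-x_0} \le r} \abs{\phi(x) - \phi(x_0)}
  = o\bigl(\log^{-1/n}(1/r)\bigr) \qquad \text{as } r \to 0.
\]
\end{thm}

The condition $\alpha > 0$ cannot be dropped, by the planar examples of Dole\v{z}alov\'a, Kangasniemi, and Onninen \cite[Theorem 1.11]{DKO}. The statement in \cite{KO} has $O$ in place of $o$; this small gain comes only from the choice of a radius in the last step. See also Remark \ref{rem:sharp}.

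\subsection{Distortion inequalities with defects}
The term $\ip{\nabla\phi}{\xi}$ is a null Lagrangian, and the model for it is the Jacobian $J_f$ of a mapping $f \in W^{1,n}_\loc(\Omega,\R^n)$. The corresponding inequality is
\begin{equation}\label{eq:defect}
  \abs{Df}^n \le K J_f + \Sigma,
\end{equation}
where $\abs{Df}$ is the operator norm. For $\Sigma = 0$, continuity is due to Vodop'yanov and Gol'dshtein \cite{VG} and needs no integrability of $K$. For bounded $K$ and $\Sigma \in L^q_\loc$ with $q>1$, H\"older continuity was obtained by Astala, Iwaniec, and Martin \cite[Theorem 8.5.1]{AIM} in the plane, and by Kangasniemi and Onninen \cite{KO-het} in all dimensions. The optimal range of Lebesgue exponents was conjectured in \cite{DKO}. It was established in \cite[Theorem 1.2 and Corollary 1.3]{KO}, along with its analogue for mappings having a value of finite distortion at a point $y_0 \in \R^n$, that is,
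\begin{equation}\label{eq:value}
  \abs{Df}^n \le K J_f + \abs{f - y_0}^n \Sigma.
\end{equation}

\begin{cor}\label{cor:maps}
Assume that $K \ge 1$, $\Sigma \ge 0$, $K \in L^p_\loc(\Omega)$, and $\Sigma/K \in L^q_\loc(\Omega)$. Then the conclusions of Theorem \ref{thm:main} hold for every $f \in W^{1,n}_\loc(\Omega,\R^n)$ that satisfies \eqref{eq:defect} a.e., and for every such $f$ that satisfies \eqref{eq:value} a.e.
\end{cor}

\subsection{The strategy of the proof}
We keep the general plan of \cite{KO}, which is to prove a maximum principle with an error of order $R^\alpha$ on balls of radius $R$. Continuity then follows from Morrey's inequality on spheres, as in the theory of monotone functions of Lebesgue \cite{Leb} and Manfredi \cite{Man}. What we simplify is the proof of the maximum principle.

The starting point is that \emph{if $\phi$ is a solution and $u \in W^{1,n}_\loc$ satisfies $\nabla u = \theta \nabla \phi$ for a function $0 \le \theta \le 1$, then $u$ is a solution with the same $K$, $A$, and $\xi$.} Indeed, $\theta^n \le \theta$ and $A \ge 0$ give
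\begin{equation}\label{eq:shrink}
  \abs{\nabla u}^n \le \theta \abs{\nabla\phi}^n
  \le K\bigl(\ip{\nabla u}{\xi} + \theta A\bigr)
  \le K\bigl(\ip{\nabla u}{\xi} + A\bigr).
\end{equation}
We use this twice. Applied to truncations, it leads to the following bound, which is \cite[Theorem 1.6]{KO}. We write $\abs{U}$ for Lebesgue measure and put
\[
  \Lambda(U) := \norm{K}_{L^p(U)}^{1/n} \norm{A}_{L^q(U)}^{1/n},
  \qquad
  D(U) := \frac{2 \Lambda(U) \abs{U}^{\alpha/n}}{1 - 2^{-\alpha/n}}.
\]

\begin{prop}\label{prop:sup}
Let $U \subset \Omega$ be a bounded open set with $K \in L^p(U)$, $A \in L^q(U)$, and $\xi \in L^{n/(n-1)}(U,\R^n)$. If $u \in W^{1,n}_0(U)$ is a solution in $U$, then $\abs{u} \le D(U)$ a.e.\ in $U$.
\end{prop}

The proof in \cite{KO} integrates \eqref{eq:main} against a negative power of the distribution function of $u$, composed with $u$. This calls for a staircase approximation, a cancellation lemma for singular weights, integral estimates for those weights, and a superlevel Sobolev inequality \cite[Lemmas 2.1, 2.4, 3.1, 3.2, and Proposition 1.7]{KO}. We need none of them. Integrating over one superlevel set, with no such weight, already tells us how far the level must rise for the measure of the set to be halved. This technique is classical: it is the truncation method of De Giorgi \cite{DG} in the form given by Stampacchia \cite[Lemme 4.1]{Sta}, which Murthy and Stampacchia \cite{MS} applied to degenerate equations.

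The second use of \eqref{eq:shrink} removes the boundary condition. Let $B_r$ and $S_r$ denote the open ball and the sphere of radius $r$ about a given point $x_0$. On spheres, essential bounds and integrals refer to the measure $\cH^{n-1}$.

\begin{prop}\label{prop:max}
In the setting of Theorem \ref{thm:main}, let $0 < r < R$ and $\overline{B_R} \subset \Omega$. Then
\begin{equation}\label{eq:max}
  \esssup_{B_r} \phi \le \esssup_{S_\rho} \phi + D(B_R)
  \qquad \text{for a.e.\ } \rho \in (r,R).
\end{equation}
\end{prop}

At this stage, \cite{KO} constructs a representative that is continuous on almost every sphere, shows that its truncations have zero boundary values, and passes through a notion of almost weak monotonicity \cite[Lemma 2.2 and Section 4]{KO}. We instead multiply $(\phi - t)^+$ by a cutoff that varies only on spheres where $(\phi-t)^+$ vanishes. The product is a compactly supported solution, so neither traces nor special representatives are needed. The cutoff is a limiting case of the radial cutoffs that Bella and Sch\"affner adapt to a given function in \cite[Section 2]{BS}.

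The method of \cite{KO} has since been developed by Kangasniemi, Onninen, and Zhu \cite{KOZ}, and its superlevel inequality has been extended to Hausdorff contents by Harjulehto and Hurri-Syrj\"anen \cite{HH}. We know of no earlier proof of Theorem \ref{thm:main} by a different route. No result of these three papers is used below.

\subsection{The structure of this article}
Section \ref{sect:prelim} lists the textbook facts that we use. The two propositions are proved in Section \ref{sect:props}, and Theorem \ref{thm:main} and its corollary in Section \ref{sect:main}.

\section{Preliminaries}\label{sect:prelim}

We work with arbitrary finite-valued Borel representatives of Sobolev functions and of their gradients. Note that if $\phi$ is a solution, then $-\phi$ is a solution with $-\xi$ in place of $\xi$.

\subsection{Sobolev functions}
Let $U$ be bounded and open, $u \in W^{1,n}(U)$, and $t \in \R$. Then $(u-t)^+ := \max(u-t,0)$ belongs to $W^{1,n}(U)$ and has gradient $\chi_{\{u>t\}} \nabla u$. It belongs to $W^{1,n}_0(U)$ if $u$ does and $t \ge 0$. If $\eta$ is Lipschitz with compact support in $U$, then $\eta u \in W^{1,n}_0(U)$ and the product rule holds. See \cite[Chapter 1]{HKM}.

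For $v \in W^{1,n}_0(U)$ and a divergence-free $\xi \in L^{n/(n-1)}(U,\R^n)$, we have
\begin{equation}\label{eq:basic}
  \int_U \ip{\nabla v}{\xi} = 0
  \qquad \text{and} \qquad
  \norm{v}_{L^{n/(n-1)}(U)} \le \int_U \abs{\nabla v}.
\end{equation}
The identity follows from the density of $C^\infty_c(U)$. The estimate is the Gagliardo--Nirenberg--Sobolev inequality \cite[Section 5.6.1]{Evans}.

\subsection{Morrey's inequality on spheres}
Since $n$ exceeds the dimension of $S_\rho$, every function $u$ that is smooth near $S_\rho$ satisfies
\begin{equation}\label{eq:morrey}
  \essosc_{S_\rho} u \le C(n) \biggl( \rho \int_{S_\rho} \abs{\nabla u}^n \biggr)^{1/n},
\end{equation}
where $\essosc = \esssup - \essinf$; see \cite[Lemma 2.19]{HK}. For $u \in W^{1,n}(B_R)$, the same holds for a.e.\ $\rho \in (0,R)$. To see this, take smooth $u_j$ with $\sum_j \norm{u_j - u}_{W^{1,n}(B_R)}^n < \infty$. Then $\sum_j (\abs{u_j-u}^n + \abs{\nabla u_j - \nabla u}^n)$ is integrable over almost every $S_\rho$. On such a sphere, $u_j \to u$ a.e.\ and $\nabla u_j \to \nabla u$ in $L^n$, so \eqref{eq:morrey} passes to the limit.

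\section{Proofs of Propositions \ref{prop:sup} and \ref{prop:max}}\label{sect:props}

We first treat solutions with zero boundary values.

\begin{proof}[Proof of Proposition \ref{prop:sup}]
For $t \ge 0$, let $v = (u-t)^+$, $E = \{x \in U : u(x) > t\}$, and $\mu(t) = \abs{E}$. By \eqref{eq:shrink},
\[
  \abs{\nabla v}^n \le K g, \qquad \text{where } g := \ip{\nabla v}{\xi} + A.
\]
Here $g \ge 0$ a.e.: this is clear where $K > 0$, and where $K = 0$ we have $\nabla v = 0$ and $g = A$. Since $\nabla v = 0$ a.e.\ outside $E$, the identity in \eqref{eq:basic} gives
\[
  \int_E g = \int_E A \le \norm{A}_{L^q(U)} \, \mu(t)^{1 - \frac1q}.
\]
We apply the Sobolev inequality in \eqref{eq:basic}, and then H\"older's inequality with the reciprocal exponents $\frac{1}{np}$, $\frac1n$, and $1 - \frac1n - \frac1{np} > 0$:
\begin{align*}
  \int_E v
  &\le \mu(t)^{\frac1n} \norm{v}_{L^{n/(n-1)}(U)}
  \le \mu(t)^{\frac1n} \int_E K^{\frac1n} g^{\frac1n} \\
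  &\le \norm{K}_{L^p(U)}^{\frac1n} \biggl( \int_E g \biggr)^{\frac1n} \mu(t)^{1 - \frac1{np}}
  \le \Lambda(U) \, \mu(t)^{1 + \frac{\alpha}{n}}.
\end{align*}
Fix $\lambda > \Lambda(U)$. As $v > h$ on $\{u > t+h\}$, we conclude that
\begin{equation}\label{eq:level}
  h \, \mu(t+h) \le \lambda \, \mu(t)^{1 + \alpha/n}
  \qquad \text{for all } t \ge 0,\ h > 0.
\end{equation}

Set $m_j = 2^{-j}\abs{U}$, $t_0 = 0$, and $t_{j+1} = t_j + 2\lambda m_j^{\alpha/n}$. We have $\mu(t_0) \le m_0$, and by \eqref{eq:level}, $\mu(t_j) \le m_j$ implies $\mu(t_{j+1}) \le m_j/2 = m_{j+1}$. Hence $\mu(t_j) \to 0$, and so
\[
  u \le \lim_{j \to \infty} t_j = \frac{2\lambda \abs{U}^{\alpha/n}}{1 - 2^{-\alpha/n}}
  \qquad \text{a.e.\ in } U.
\]
Letting $\lambda \to \Lambda(U)$ gives $u \le D(U)$. The same argument applies to $-u$.
\end{proof}

The general case is reduced to this one by a cutoff.

\begin{proof}[Proof of Proposition \ref{prop:max}]
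Every radius for which the inequality in \eqref{eq:max} fails lies in one of the countably many measurable sets
\[
  G_t = \biggl\{ \rho \in (r,R) : \int_{S_\rho} (\phi - t)^+ = 0 \biggr\},
\]
where $t$ is rational and $t + D(B_R) < \esssup_{B_r} \phi$. So it suffices to show that these sets are null. If one is not, choose a compact $G \subset G_t$ of length $\abs{G} > 0$, and define
\[
  \eta(x) = \frac{1}{\abs{G}} \int_{\abs{x - x_0}}^\infty \chi_G(s) \dd s.
\]
This function is Lipschitz, takes values in $[0,1]$, equals $1$ on $B_r$, and has compact support in $B_R$. It is locally constant outside the compact set $\bigcup_{\rho \in G} S_\rho$, while $(\phi - t)^+ = 0$ a.e.\ on that set. Thus $(\phi-t)^+ \nabla\eta = 0$ a.e., and $u := \eta \, (\phi - t)^+ \in W^{1,n}_0(B_R)$ has gradient
\[
  \nabla u = \eta \, \chi_{\{\phi > t\}} \nabla\phi.
\]
By \eqref{eq:shrink}, $u$ is a solution in $B_R$, so $u \le D(B_R)$ a.e.\ by Proposition \ref{prop:sup}. Hence $\phi \le t + D(B_R)$ a.e.\ in $B_r$, contrary to the choice of $t$.
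\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:main}

It remains to choose a good sphere.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $x_0 \in \Omega$ and $0 < r < R$ with $\overline{B_R} \subset \Omega$. Adding \eqref{eq:max} for $\phi$ and for $-\phi$, and using \eqref{eq:morrey}, we get
\[
  \essosc_{B_r} \phi \le C(n) \biggl( \rho \int_{S_\rho} \abs{\nabla\phi}^n \biggr)^{1/n} + 2D(B_R)
  \qquad \text{for a.e.\ } \rho \in (r,R).
\]
The mean of $\rho \int_{S_\rho} \abs{\nabla\phi}^n$ over $(r,R)$ with respect to $\dd\rho/\rho$ is at most $\norm{\nabla\phi}_{L^n(B_R)}^n / \log(R/r)$. A function is at most its mean on a set of positive measure, so
\begin{equation}\label{eq:osc}
  \essosc_{B_r} \phi
  \le C(n) \frac{\norm{\nabla\phi}_{L^n(B_R)}}{\log^{1/n}(R/r)} + C(n,\alpha) \Lambda(B_R) R^\alpha.
\end{equation}
Take $R = \sqrt r$ and let $r \to 0$. Then $\norm{\nabla\phi}_{L^n(B_R)} \to 0$ and $\Lambda(B_R)$ stays bounded, so the right side of \eqref{eq:osc} is $o(\log^{-1/n}(1/r))$.

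Let $\tilde\phi(x)$ be the upper limit, as $s \to 0$, of the mean of $\phi$ over the ball of radius $s$ about $x$. By Lebesgue's differentiation theorem, $\tilde\phi = \phi$ a.e. On any open ball $B \subset \Omega$, all values of $\tilde\phi$ lie between $\essinf_B \phi$ and $\esssup_B \phi$. Hence $\tilde\phi$ is finite, and \eqref{eq:osc} bounds its pointwise oscillation over $B_r$. As $x_0$ was arbitrary, $\tilde\phi$ is continuous and has the stated modulus of continuity.
\end{proof}

The result for mappings is deduced as in \cite{KO}.

\begin{proof}[Proof of Corollary \ref{cor:maps}]
Let $\xi_i \in L^{n/(n-1)}_\loc(\Omega,\R^n)$ be the $i$th row of the cofactor matrix of $Df$, so that $J_f = \ip{\nabla f_i}{\xi_i}$. This field is divergence free for smooth $f$ by Piola's identity \cite[Section 8.1.4]{Evans}, and hence for $f \in W^{1,n}_\loc$ by approximation. Since $\abs{\nabla f_i} \le \abs{Df}$, inequality \eqref{eq:defect} makes $f_i$ a solution with $\xi = \xi_i$ and $A = \Sigma/K$, and Theorem \ref{thm:main} applies.

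For \eqref{eq:value}, take $A = \abs{f-y_0}^n \Sigma/K$. By the Sobolev embedding, every finite power of $\abs{f}$ is locally integrable, so $A \in L^{\tilde q}_\loc(\Omega)$ whenever $1 \le \tilde q < q$. We choose such a $\tilde q$ with $1/p + 1/\tilde q < 1$ and apply Theorem \ref{thm:main} again.
\end{proof}

\begin{rem}\label{rem:sharp}
For $\beta > 0$, consider $f(x) = \log^{-\beta}(1/\abs{x}) \, x/\abs{x}$ on the ball $\abs{x} < e^{-\beta}$. Away from the origin,
\[
  \abs{Df}^n = \abs{x}^{-n} \log^{-n\beta}(1/\abs{x}) = K J_f,
  \qquad K = \beta^{-1} \log(1/\abs{x}).
\]
Thus $K \in L^p$ for all $p < \infty$, and $f \in W^{1,n}$ exactly when $\beta > 1/n$. These maps show that the exponent $1/n$ in Theorem \ref{thm:main} is optimal for $p < \infty$. The map with $\beta = 1/n$, which is given in \cite{KO} to illustrate sharpness, is not in $W^{1,n}$ near the origin. It therefore does not conflict with the $o$-estimate.
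\end{rem}

\end{document}
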